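\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{center}
\bf\large SMOOTH FANO QUASI-SPLIT SYMMETRIC VARIETIES\\ OF ARBITRARY RANK
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ruzzi classified the smooth Fano symmetric varieties of rank 2 and, in higher rank, certain Fano blow-ups of wonderful varieties. We classify all the smooth Fano embeddings of an indecomposable quasi-split symmetric space of any rank at least 3. The embedding need not be toroidal, and the space need not have a wonderful compactification. In particular, we list the smooth Fano equivariant compactifications of all simple algebraic groups of rank at least 3.
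\end{abstract}

{\small\textit{keywords}: Symmetric varieties, Fano varieties, group compactifications.}

\bigskip

A smooth complex projective variety is Fano when its anticanonical bundle is ample. Let $\theta$ be an involution of a semisimple group $G$ and let $G^\theta\subset H\subset N_G(G^\theta)$. The normal equivariant embeddings of $G/H$ are called symmetric varieties. Finitely many of them are smooth and Fano \cite{AB}, so one can ask for their list.

Ruzzi \cite{Ru2} found this list in rank 2, allowing also locally factorial singularities. In rank 3 he treated the iterated blow-ups of a wonderful variety along $G$-stable subvarieties, and in arbitrary rank the iterated blow-ups along closed orbits. He also settled the case of Picard number one \cite{Ru1}. Later classifications concern Gorenstein Fano group compactifications of rank 2 \cite{LPY} and locally factorial Fano spherical varieties of rank at most 2 and dimension at most 4 \cite{DM}. Smooth group compactifications with one closed orbit are described in \cite{BGMR,GR}, without regard to the Fano property.

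In this work we remove both the bound on the rank and the hypothesis on blow-ups, for every indecomposable quasi-split involution. This class contains all the simple groups, viewed as symmetric spaces, and all the split involutions of simple groups. The result is Theorem \ref{main}. A given space of rank at least 3 has at most eight smooth Fano embeddings. Many spaces have none, for example $SL_n$ with $n\ge5$ and $Spin_n$ with $n\geq 10$.

First we consider the embeddings which contain all the boundary divisors of a wonderful compactification. We prove that the Fano ones are blow-ups of it along at most two subvarieties of codimension two. Next we consider the other embeddings of the same spaces, and finally the spaces with no wonderful compactification.

We do not obtain the complete list for decomposable or non-quasi-split involutions, and we do not treat singular varieties. The first step, however, applies to all involutions of types AIII, BI and DI. For types AII, CII and DIII we show that the number of smooth Fano embeddings grows faster than exponentially with the rank.

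\section{Preliminaries and notations}

For the embedding theory of symmetric spaces we refer to \cite[\S1]{Ru2}.

\subsection{The restricted root system}\label{data}

Throughout, $\theta$ is indecomposable and $G/H$ has rank $l\ge3$. Let $R$ be the restricted root system, with $BC_l$ replaced by its subsystem $C_l$. We number the nodes of its diagram as Bourbaki does, and use the usual coordinates $\ep_i$ in the classical types. Let $\al_i$, $\al_i^\vee$, $s_i$ be the simple roots, coroots and reflections, let $W$ be the Weyl group, and let $\om_i$ be the fundamental \emph{coweights}.

The lattice $N$ dual to the weight lattice of $G/H$ lies between the coroot lattice $Q^\vee$ and the coweight lattice $P^\vee$. Let $C^+\subset N_{\mathbb R}$ be the dominant chamber and put
\[\Gamma=N\cap C^+,\qquad x_i=\al_i(x),\qquad \nu_i=2\om_i-\al_i^\vee .\]
A node $i$ is \emph{ordinary} if $\nu_i$ is a fundamental coweight or a sum of two distinct ones. At most one node is not ordinary, and we denote it by $\star$. It is $l$ in $B_l$, $l-1$ in $C_l$, $3$ in $F_4$, and the branch node in types $D$ and $E$.

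Let $\kappa$ be the sum of the positive roots of $G$ not fixed by $\theta$. Put $a_i=\kappa(\al_i^\vee)\geq1$ and $m=a_1$. The involution is \emph{quasi-split} if it fixes no root of a maximally split torus. The quasi-split cases are the following.

\begin{center}
\begin{tabular}{|l|c|c|}\hline
type & $R$ & $(a_1,\dots,a_l)$\\\hline\hline
simple groups & any & $(2,\dots,2)$\\
split involutions & any & $(1,\dots,1)$\\
AIII, $G=SL_{2l}$ & $C_l$ & $(2,\dots,2,1)$\\
AIII, $G=SL_{2l+1}$ (here $N=Q^\vee$) & $C_l$ & $(2,\dots,2)$\\
DI, $G=Spin_{2l+2}$ & $B_l$ & $(1,\dots,1,2)$\\
EII & $F_4$ & $(1,1,2,2)$\\\hline
\end{tabular}
\end{center}

\subsection{The anticanonical polytope}\label{poly}

As in the case of groups \cite{Ti,AK}, we use a polytope with an action of $W$. For a finite set $U\subset\Gamma$, put $k(wu)=1+\kappa(u-wu)$ for $u\in U$, $w\in W$, and
\[\Pi=\{y\in N_{\mathbb R}^*: y(v)\le k(v)\text{ for all }v\in WU\}.\]
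We call $U$ a \emph{Fano set} if the normal fan $\Sigma$ of $\Pi$ is complete and smooth, with $WU$ as its set of primitive generators. We call these generators \emph{rays}. The vertices of $\Pi$ are then integral.

\begin{lem}\label{cross}
Let $\al$ be a root. If a cone of a smooth $W$-stable fan has rays $v,v'$ with $\al(v)>0>\al(v')$, then $v'=s_\al v$, $\al(v)=1$, and $\al$ vanishes on its other rays.
\end{lem}

{\em Proof.} The face spanned by $v,v'$ has an interior point fixed by $s_\al$, so it is $s_\al$-stable. This holds for every such pair. Finally, $v-v'=\al(v)\al^\vee$ is primitive. $\square$

\begin{prop}\label{dict}
Associate to an embedding the set $U$ of the opposites of the valuations of its $G$-stable prime divisors. This gives a bijection between smooth Fano embeddings of $G/H$ and Fano sets.
\end{prop}

{\em Proof.} Let $\Pi^+$ be defined by $y(u)\le1$ for $u\in U$ and $y(\al_i^\vee)\ge-a_i$ for all $i$. For $y\in\Pi^+$, let $U_y$ and $I_y$ be the sets of those $u$ and $i$ for which equality holds. We use two known results.

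The first is the ampleness criterion \cite{Br} applied to the anticanonical divisor (see \cite[\S1]{Ru2}, \cite{GH}). The closed orbits of a Fano embedding correspond to the vertices $y$ of $\Pi^+$ which maximize some regular dominant vector. The colored cone at $y$ is spanned by $-U_y$ and the $\al_i^\vee$, $i\in I_y$, and has all the colors lying over these coroots. Conversely, if these vectors form a basis of $N$ for each such $y$, and every $u$ occurs, then these colored cones define a Fano embedding.

The second is the smoothness criterion \cite[Theorems 2.1 and 2.2]{Ru1}. Such a colored cone is smooth if and only if the following conditions hold.
\begin{itemize}
\item The above vectors form a basis of $N$, and one color lies over each $\al_i^\vee$, $i\in I_y$.
\item Each component of $I_y$ has type $A$. Exactly one $u\in U_y$ is non-zero on it, and $u$ restricts to the fundamental coweight of one of its ends. Distinct components give distinct $u$.
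\end{itemize}

We have $k(wu)-y(wu)=1-y(u)+(y+\kappa)(u-wu)$. Hence $\Pi+\kappa=W(\Pi^++\kappa)$, and the inequalities of $\Pi$ which are equalities at $y\in\Pi^+$ are indexed by $W_{I_y}U_y$. The two conditions imply that this set is a basis.

Conversely, suppose that it is a basis. By Lemma \ref{cross}, each $s_i$ with $i\in I_y$ acts on it as the transposition of two vectors with difference $\al_i^\vee$. So $W_{I_y}$ is the product of the symmetric groups of its orbits. Moreover $\al_i(N)=\Z$, while two colors occur only for $\al_l$ in type $C_l$ with $N=\Z^l$. The two conditions follow. $\square$

\medskip
The same identity gives an \emph{existence test}. Suppose that $C^+$ is covered by cones $\tau$ spanned by bases of $N$ contained in $WU$, in which every element of $U$ occurs. Let $y$ be the linear form equal to $k$ on the generators of $\tau$. Then $U$ is a Fano set provided that, for each $\tau$, we have $y(u)<1$ for the other $u\in U$, and $y(\al_i^\vee)>-a_i$ whenever $s_i\tau\neq\tau$.

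Fano sets depend only on $(W,N,\kappa)$. \emph{From now on, if $R=C_l$ and $N=\Z^l$, we replace $R$ by $B_l$ and double $a_l$.} With this convention, $G/H$ has a wonderful compactification exactly when $N=P^\vee$. In the quasi-split case, the value $a_l=4$ occurs for the group $Sp_{2l}$ and for AIII with $G=SL_{2l+1}$.

\subsection{Normal forms}

Fix a Fano set $U$. An \emph{expression} of $x\in N$ is an equality $x=\sum_{v\in WU}c_vv$ with real $c_v\ge0$, and its \emph{cost} is $\sum c_vk(v)$. The expression supported on a cone of $\Sigma$ is the \emph{normal form} of $x$. It is integral, and we denote its cost by $k(x)$. We use the following facts constantly.

\medskip
\textbf{Uniqueness.} By strict convexity, every other expression costs more than $k(x)$. For $x\ne0$ we have $k(x)\ge1$, with equality only for $x\in U$. Taking midpoints, we see that distinct elements of $U$ are incongruent modulo $2N$.

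\medskip
\textbf{Atoms.} Let $(p_1,\dots,p_{h-1})$ be a \emph{chain}, that is, a subdiagram of type $A_{h-1}$ listed in order. Let $u\in U$ have coordinates $1,0,\dots,0$ on it, and let $\nu'_p$ be the part of $\nu_p$ supported outside the chain. Then
\begin{equation}\label{chain}
u+s_{p_1}u+\dots+s_{p_{h-1}}\cdots s_{p_1}u=h(u-\om_{p_1})+\sum_q(h-q)\nu'_{p_q}.
\end{equation}
The left side costs $h+a_{p_1}\binom h2$. We put $K_h=h+m\binom h2$, so that
\[K_2=2+m,\quad K_3=3+3m,\quad K_4=4+6m,\quad K_5=5+10m.\]
If the left side is a normal form and $h\geq 2$, we call its sum a \emph{long atom} of length $h$. An \emph{atom} is a long atom or an element of $U$.

The normal form of any $x\in\Gamma$ is a sum of normal forms of atoms. Indeed, $x$ lies in a cone with basis $W_{I_y}U_y$. Each orbit in this basis is a sequence as in (\ref{chain}), and the coefficients of $x$ do not increase along it, because $x$ is dominant. In particular, indecomposable elements of the monoid $\Gamma$ are atoms.

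\medskip
\textbf{Test points.} For $x\in\Gamma$, let $y_x$ be the barycenter of the face of $\Pi$ where $x$ is maximal. We have $y_x\le k$, and among the rays equality holds exactly for those in the normal form of $x$. Thus \emph{a vector $z$ with $y_x(z)\ge1$ is not in $U$, unless it occurs in that normal form}. By symmetry, $y_x(\al_i^\vee)\ge-a_i$, with equality exactly when $s_i$ preserves the cone of $x$. Equality holds whenever $x_i=0$, and this is how we compute $y_x$.

\medskip
Two elements of $U$ fail to span a cone exactly when their sum is in $U$. We then call them \emph{partners}. The next lemma adapts the study of primitive relations of degree one on toric Fano varieties \cite{Ba,Ca}.

\begin{lem}\label{pairs}
(a) An element of $U$ has at most one partner.

(b) Suppose that $u_1,u_2,u_3\in U$ span cones pairwise but not together, and that their sum is not in $U$. Then the sum is $z+z'$ with $z,z'\in U\setminus\{u_1,u_2,u_3\}$. In any cone containing $z,z'$, the rays other than the $u_i$ span a cone with any two of the $u_i$.
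\end{lem}

{\em Proof.} (a) Let $v\neq v'$ be partners of $u$. By uniqueness, the equality $(u+v)+v'=(u+v')+v$ gives $u+v+v'\in U$. Likewise, $(u+v)+(u+v')=(u+v+v')+u$ lies in $U$. So $u+v$ also has two partners. Iterating, we contradict the finiteness of $U$.

(b) The sum costs 2, and $z=u_1$ would make $u_2,u_3$ partners. Let $y$ be the vertex of a maximal cone containing $z,z'$. Up to order, $y(u_1)=0$ and $y(u_2)=y(u_3)=1$. Since $u_1=z+z'-u_2-u_3$, one lattice step along the edge leaving the facet of $u_3$ reaches the facet of $u_1$. The same holds with $u_2$ in place of $u_3$. $\square$

\section{Blow-ups of wonderful varieties}

In this section $N=P^\vee$ and $U$ is a Fano set containing all the $\om_i$, as happens for toroidal embeddings. We assume only that $a_i\le2$ for the ordinary nodes. An element $u\in U$ other than the $\om_i$ is called \emph{exceptional}, and its \emph{size} is $\sum u_i$.

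The vector $\nu_i$ is a sum of at most three fundamental coweights, and a long atom costs at least 3. So the cone $\tau_i$ of its normal form is spanned by elements of $U$. Put $\delta_i=2+a_i-k(\nu_i)$. The expression $\nu_i=\om_i+s_i\om_i$ gives $\delta_i\ge1$.

\begin{lem}\label{width}
Consider a cone containing $\tau_i$, and its rays $v\ne\om_i$ with $v_i>0$. If $\delta_i\le2$, there are none. If $\delta_i=3$, there is at most one, and it has $v_i=1$.
\end{lem}

{\em Proof.} No maximal cone containing $\tau_i$ crosses $\ker\al_i$. Otherwise, with $v$ as in Lemma \ref{cross}, the vector $\nu_i=2\om_i-v+s_iv$ would have an odd coefficient on $v\notin\tau_i$.

On the face of $\Pi$ dual to $\tau_i$, put $d(y)=1-y(\om_i)\ge0$. Then $(y+\kappa)(\al_i^\vee)=\delta_i-2d(y)$, and the face has a symmetry exchanging $d$ with $\delta_i-d$. The cone of a vertex lies in $\{\al_i\ge0\}$ if $d<\delta_i/2$, and in $\{\al_i\le0\}$ otherwise.

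From a vertex of the first kind, follow an edge of the face which increases $d$. If $d=0$, this is the edge leaving the facet of $\om_i$. If we reach a vertex of the second kind, all the rays of the initial cone but one lie in $\ker\al_i$, and the last one has $v_i=1$ by smoothness. The only other possibility is that $\delta_i=3$ and we pass from $d=0$ to $d=1$. Then we apply the previous case to the new vertex. $\square$

\begin{lem}\label{free}
Let $u$ be exceptional of maximal size and let $u_i>0$. If $\tau_i$ has at most two rays, then $\delta_i\ge3$. If $i$ is ordinary, then $a_i=2$, $\nu_i\in U$, $u_i=1$ and
\begin{equation}\label{two}k(u-\om_i+\nu_i)\le2.\end{equation}
Moreover, in this case every $v\in U$ with $v_i>0$ is one of $\om_i$, $u$, $u-\nu_i$.
\end{lem}

{\em Proof.} Suppose $\delta_i\le2$. Then $u$ spans no cone with $\tau_i$. By maximality $u$ has no partner, so $\tau_i$ has two rays and Lemma \ref{pairs}(b) applies to them and $u$. By Lemma \ref{width}, one of $z,z'$ is $\om_i$. The other is then larger than $u$, a contradiction.

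Let $i$ be ordinary. Then $\delta_i\ge3$ means $a_i=2$, $\nu_i\in U$ and $\delta_i=3$. For $v\in U$, either $v$ or the ray $v+\nu_i$ spans a cone with $\nu_i$, so $v_i\le1$.

Suppose that two exceptional $v,v'$ with $v_i=v'_i=1$ both span a cone with $\nu_i$. They are not partners, so Lemma \ref{pairs}(b) applies to $v,v',\nu_i$. We get $z_i=z'_i=1$, and Lemma \ref{width} forces $z=z'=\om_i$, which is absurd. This proves the last assertion. Finally, $2(u-\om_i+\nu_i)=u+s_iu+\nu_i$ is an expression of cost 5. $\square$

\begin{lem}\label{size}
Every exceptional element has size 2.
\end{lem}

{\em Proof.} Write one of maximal size as $u=\sum_{j\in J}\om_j+t\om_\star$, where $J\ne\emptyset$ consists of ordinary nodes. We use Lemma \ref{free} at the nodes of $J$.

Suppose that $i,j\in J$ are adjacent. We may assume $\nu_j=\om_i+\om_b$. This element is exceptional and differs from $u$, so $u=\nu_i+\nu_j$. If $i$ is an end, only $\om_j$ and $u$ involve the node $j$. Then $u-\om_i+\nu_i=2\om_j+\om_b$ violates (\ref{two}). Otherwise $\nu_i=\om_j+\om_c$, and by symmetry we may assume $b$ ordinary. Then $\nu_j=u-\nu_b$, so $\nu_b=\nu_i$ and the diagram has a cycle.

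Thus no two nodes of $J$ are adjacent. Hence an exceptional element involving one node of $J$ involves all of them, and (\ref{two}) gives
\[|J|-1+k(\nu_i+t\om_\star)\le2\qquad(i\in J).\]
This settles the case $t=0$ and the case where some $\nu_i$, $i\in J$, equals $\om_\star$.

In the remaining case no $u-\nu_i$ is dominant, so $u$ is the only exceptional element supported on $J\cup\{\star\}$. The two or three corresponding fundamental coweights do not span a cone, so their sum costs at most 2. Its normal form must use $u$, whence $t=1$. If $J=\{i,j\}$, both $\nu_i$ and $\nu_j$ are partners of $\om_\star$. So $i,j$ are ends attached to the same ordinary node, and the diagram has no node $\star$, a contradiction. $\square$

\medskip
A \emph{matching} $\M$ is a set of disjoint pairs of nodes. Put
\begin{gather*}
U_\M=\{\om_1,\dots,\om_l\}\cup\{\om_i+\om_j:ij\in\M\},\\
k_\M(x)=\sum_i x_i-\sum_{ij\in\M}\min(x_i,x_j).
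\end{gather*}
For dominant $x$, the number $k_\M(x)$ is the least cost of an expression using only $U_\M$. Let $X_\M$ be obtained from the wonderful compactification by blowing up, for each $ij\in\M$, the intersection of the $i$-th and $j$-th boundary divisors.

\begin{thm}\label{tor}
Let $N=P^\vee$ and $a_i\le2$ for $i\neq\star$. The smooth Fano embeddings with all $\om_i\in U$ are the $X_\M$ such that
\begin{equation}\label{crit}
k_\M(\nu_i)\le a_i-1\ \text{ for matched }i,\qquad k_\M(\nu_i)\le a_i+1\ \text{ for all }i.
\end{equation}
Explicitly, the possibilities are:
\begin{enumerate}
\item $\M=\emptyset$, unless all $a_i=1$ and $R$ has type $C$, $D$, $E$ or $F$;
\item $\M=\{ij\}$, where $i,j$ are ends with $a_i,a_j\ge2$, and $a_l\ge3$ in type $B$;
\item $\M=\{13,24\}$, where $m=2$ and either $R=A_4$, or $R=B_4$ with $a_4\ge3$.
\end{enumerate}
\end{thm}

{\em Proof.} By Lemmas \ref{size} and \ref{pairs}(a), we have $U=U_\M$ for a matching $\M$, and $k(\nu_i)=k_\M(\nu_i)$. We need $\delta_i\ge3$ for each $ij\in\M$. By Lemma \ref{free}, we only have to exclude that $\tau_i$ has three rays. In that case $i$ is a branch node and $\delta_i=1$, and every node has multiplicity 2. By Lemma \ref{width}, $\om_i+\om_j+\nu_i$ costs at most 3, so its normal form has no long atom. But $k_\M$ takes the value 4 on it. This proves (\ref{crit}).

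Conversely, the linear form $y$ of a maximal cone of $X_\M$ is 0 on one coweight of each pair and 1 on all the other $\om_i$. Also $y(\nu_i)\le k_\M(\nu_i)$. So (\ref{crit}) gives $y(\al_i^\vee)>-a_i$, and the existence test applies.

It remains to solve (\ref{crit}). The node $\star$ can be matched only in type $B$. If an interior node $i$ is matched, its neighbours are matched with each other. They cannot both be interior, since $i$ would be matched twice. They cannot both be ends, since $i$ would be unmatched. Numbering from an end, we get $13,24\in\M$, and then $4$ must be an end. This is case 3. Otherwise only ends are matched. $\square$

\medskip
The sufficiency of (\ref{crit}) holds for all values of the $a_i$. In types AII, CII and DIII we have $a_i=4$ for $i<l$, so every matching of $\{1,\dots,l-2\}$ satisfies (\ref{crit}).

\begin{cor}
In types AII, CII and DIII, the space $G/N_G(G^\theta)$ has at least $\lfloor l/2-1\rfloor!$ smooth Fano embeddings.
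\end{cor}

\section{Non-toroidal varieties with $N=P^\vee$}

From now on $\theta$ is quasi-split. In this section $N=P^\vee$ and some $\om_j$ is not in $U$. Then $\om_j$ is a long atom. By (\ref{chain}), its chain consists of ordinary nodes, starts at an end of the diagram and is followed by $j$. We call $(p_1,\dots,p_{h-1},j)$ an \emph{arm} of length $h$ with \emph{tip} $j$.

\subsection{The nodes beyond an arm}

Fix an arm which is maximal for inclusion, and put $e=\om_j$, $K=k(e)$. Say that $x\in\Gamma$ is \emph{compatible} if the normal forms of $e$ and $x$ lie in a common cone. Then $k(\lambda e+\mu x)=\lambda K+\mu k(x)$ for $\lambda,\mu\geq0$. Let $T$ be the set of nodes $t$ outside the arm such that $e+\om_t\in U$.

If $\om_t$ is not compatible, then $e+\om_t$ is an atom. Formula (\ref{chain}) gives:

\begin{itemize}
\item[(A)] Let $x\neq0$ be a sum of distinct $\om_t$ outside the arm. If $e+x$ is a long atom, then $e+x=\nu'_p$ for the last node $p$ of its chain. In particular, $\om_t$ is compatible if $t\notin T$ and $t$ is not at distance 2 from $j$.
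\end{itemize}

\begin{lem}\label{one}
Suppose that the arm is $(o,j)$, that $j$ has exactly one other neighbour $g$, and that $\om_g\in U$. Then at most one $t\in T$ has $\om_t\in U$.
\end{lem}

{\em Proof.} Let $t,t'$ be two such nodes. Since $(e+\om_{t'})+\om_t=(e+\om_t)+\om_{t'}$, the partner of $\om_t$ is $e+\om_{t'}$. The rays $\om_o,\om_g$ span a cone: by (A) if $g\notin T$, and by the preceding remark if $g\in T$. So $\om_t,\om_o,\om_g$ span cones pairwise.

For $u=e+\om_t$, the expression $u+s_ju$ of $2\om_t+\nu_j$ costs at most 4. The expression by fundamental coweights costs at least 4, so it is not the normal form. Hence $t\neq g$ and $\om_t+\om_o+\om_g\in U$. The same holds for $t'$. As before, $\om_{t'}+\om_o+\om_g$ is then a second partner of $\om_t$, a contradiction. $\square$

\medskip
Let $g_1$ be a neighbour of $j$ outside the arm, such that $e$ has coefficient one in $\nu_{g_1}$. Put $G_0=e$, $G_1=\om_{g_1}$, and $G_{t+1}=\nu_{g_t}-G_{t-1}$ as long as $G_t$ is a fundamental coweight $\om_{g_t}$. We always have $a_{g_1}=m$ when we use this notation.

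\begin{itemize}
\item[(B)] Suppose that $G_t=\om_{g_t}$ and that $2e+G_t$ is a long atom. Then either $t=3$ and its length is 3, or $T$ contains an ordinary end adjacent to $g_t$. Moreover, $G_t$ and $2e+G_t$ are not both in $U$.
\end{itemize}

Indeed, the chain ends next to $g_t$. If it lies between $j$ and $g_t$, it is $(g_1,\dots,g_{t-1})$, and the coefficient of $e$ belongs to $t-1+t\Z_{\geq0}$. Otherwise it is a single node $f$ with $\nu_f=G_t$ and $e+\om_f\in U$. The last assertion is incongruence modulo $2N$.

\begin{lem}\label{near}
Suppose $G_1\in U$ and $K\ge K_2$. As far as the $G_t$ are defined and non-zero, none of $G_2,\dots,G_5$ is compatible, and $g_3,g_4,g_5\in T$ when these nodes are defined. If $K\ge K_3$ and $g_4$ is defined, then $2e+G_4$ is an atom.
\end{lem}

{\em Proof.} Applied to $G_1$, formula (\ref{chain}) expresses $(t-1)e+G_t$ at cost $K_t$. For $t=2,3$ we have $K_t\le(t-1)K+1$, so $G_t$ is not compatible.

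If $g_{t-1}\in T$, apply (\ref{chain}) to $e+G_{t-1}$ and the chain $(g_{t-1},\dots,g_1)$. It expresses $(t+1)e+(t-1)G_t$ at cost $K_t$, which is less than $(t+1)K+t-1$ for $t=4,5$. Together with (A), this gives the assertions on $g_3,g_4,g_5$ in turn.

If $2e+G_4$ is not an atom, then $e+G_4$ is compatible. So $k(5e+3G_4)=2K+3$, which exceeds $K_4$ if $K\ge K_3$. $\square$

\medskip
A \emph{tail} is a path $g_1,\dots,g_r$ of ordinary nodes, outside the arm, leading from a neighbour of $j$ to an end.

\begin{lem}\label{tail}
Suppose that $R$ is not of type $D$, that no arm is longer than $h$, and that $K\ge K_h$. Then every tail is disjoint from $T$ and is of one of two kinds:
\begin{itemize}
\item[($\al$)] the tail is an arm with tip $g_1$, and $G_1$ is compatible;
\item[($\beta$)] $r=h=m=2$, $K=4$, $G_1\in U$, and $e+G_2=G_1+s_{g_1}G_1$ is a compatible long atom.
\end{itemize}
\end{lem}

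{\em Proof.} Put $c=r+1-t$. Then $y_e(G_t)=c\,(K/(r+1)-mt/2)$.

Suppose $r<2h$. Since $K\ge mh^2/2$, we get
\[y_e(e+G_t)\ge \frac m2(h-c)^2+\frac{cK}{2h}>1.\]
So the tail misses $T$. If $G_1\notin U$, we are in case ($\al$). Let $G_1\in U$. Then $r\le2$ by Lemma \ref{near}, and $r=1$ would give $y_e(G_1)\ge1$. Thus $r=2$, and $e+G_2$ is a long atom, compatible by (B). For $y=y_{2e+G_2}$ we have $y(G_1)=1$ and $y(G_2)=K_2-K$. The inequality $y(\al_{g_2}^\vee)>-m$ reads $2K<3+3m$, which gives ($\beta$).

We now exclude $r\ge2h$. We have $G_t\in U$ for $1\le t\le r-h$. If $h\ge3$, Lemma \ref{near} and (B) give $2e+G_4\in U$ and $G_4\notin U$. So $h=3$ and $r=6$, but then $y_e(2e+G_4)>1$.

Let $h=2$. If $r\ge6$, then $j$ is not a branch node, and $g_3,g_4$ contradict Lemma \ref{one}. If $r=4$ or $5$, then $g_r\in T$, and (\ref{chain}) expresses $3e+G_{r-2}$ at cost $K_3$. By (B), $2e+G_{r-2}$ is not an atom: for $r=5$ it costs at most $K+1<K_3$. Hence the normal form of $3e+G_{r-2}$ is a different expression, of cost at least $2K+1\ge K_3$. This is a contradiction. $\square$

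\subsection{The classification}

\begin{thm}\label{col}
Let $\theta$ be quasi-split and $N=P^\vee$. The Fano sets which omit some $\om_j$ are the sets $\{\om_i:i\in S\}$ with $S$ as follows.
\begin{center}
\begin{tabular}{|c|c|l|}\hline
$R$ & condition & $S$\\\hline\hline
$A_l$ & & $\{1\}$, $\{l\}$\\
$A_l$ & $l$ even & $\{1,l\}$\\
$A_4$ & $m=2$ & $\{1,3,4\}$, $\{1,2,4\}$\\\hline
$B_l$ & & $\{1\}$\\
$B_4$ & $a_4=4$ & $\{1,3,4\}$\\\hline
$C_3$ & $m=2$, $a_3=1$ & $\{1,3\}$\\
$C_4$ & & $\{1,4\}$\\
$C_4$ & $m=a_4=2$ & $\{1,2,4\}$\\\hline
$F_4$ & $a_4=2$ & $\{1,4\}$\\
$F_4$ & $m=2$ & $\{1,2,4\}$\\\hline
$E_6$ & $m=2$ & $\{1,2,6\}$, $\{1,2,3,6\}$, $\{1,2,5,6\}$\\\hline
\end{tabular}
\end{center}
\end{thm}

{\em Proof.} In each case that survives below, we find a maximal cone whose dominant rays are fundamental coweights. Its vertex is non-negative on all the $\om_i$ and vanishes on at most one. The other elements of $U$ are non-positive at this vertex. So $U$ consists of fundamental coweights, and it is determined by the arms.

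\medskip
I) \emph{Type $A$.} Take a longest arm, say starting at 1. If $j=l$, then $S=\{1\}$. Otherwise apply Lemma \ref{tail}. Case ($\beta$) gives $l=4$ and $S=\{1,3,4\}$. In case ($\al$), the inequality $y_{e+G_1}(\al_{g_1}^\vee)>-m$ reads $K_{r+1}>K_h$. So $r=h$, $l=2h$ and $S=\{1,l\}$.

\medskip
II) \emph{Type $B$.} The arm starts at 1. Put $r=l-j$. If $r=0$, then $S=\{1\}$. Otherwise $G_1,\dots,G_r\in U$. Lemma \ref{near} excludes $r\ge4$, by Lemma \ref{one} if $h=2$ and by (B) if $h\ge3$. Since $a_l\le2m$, we have $y_e(G_t)\ge K-mr(r+1)/2$. This excludes $r=1$. It also gives $T=\emptyset$ if $r=2$, or if $r=3$ and $h\ge3$.

Let $r=3$. Then $l\in T$, so $h=2$. For $u=e+\om_l$ we have $u+s_lu=2(e+G_2)$, whence $k(e+G_2)\le1+m$. Thus $g_2\in T$, against Lemma \ref{one}.

So $r=2$, and $e+G_2$ is a compatible long atom, as in Lemma \ref{tail}. The inequality $y_{2e+G_2}(\al_l^\vee)>-a_l$ reads $a_l>2(K-1-m)$. Hence $a_l=4$, $l=4$ and $S=\{1,3,4\}$.

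\medskip
III) \emph{Types $C$ and $D$, with an arm starting at 1.} Put $r=l-j$. In type $D$, the vector $\om_{l-2}=\nu_{l-1}=\nu_l$ has two expressions of cost $K_2$, so it lies in $U$. Hence there is no other kind of arm, and $r\ge3$. In type $C$ we have $a_l\le m$. Also $r\ge2$, since $r=1$ would give $y_e(\om_l)\ge1$.

We claim that $l\notin T$. Suppose $u=e+\om_l\in U$, and let $t=r-2$ in type $C$ and $t=r-3$ in type $D$. Average $2u$ over the even sign changes of the last two, respectively three, coordinates. This expresses $2e+G_t$ at cost at most $2+3m<K_3$. So $t\ge1$, and $2e+G_t$ is not an atom by (B). Therefore $K+k(e+G_t)<2+3m$. This forces $h=2$ and $g_t\in T$, against Lemma \ref{one}.

If $r=3$, the chain $(l-2,l-1)$ expresses $2(e+\om_l)$ at cost $K_3<2K+2$. Then $e+\om_l$ is an atom of length at most 2. It is not of the form $\nu_p$, so $l\in T$, a contradiction. For $r\ne3$, $\om_l$ is compatible by (A). The case $r\ge6$ is excluded as in II), the claim holding for both $l-1$ and $l$ in type $D$. If $r=4$ or $5$, then
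\[y_{e+\om_l}(e+G_{r-1})=K+2+\frac{K-2}r-\frac{m(r-1)}2>1.\]
By (A), $G_{r-1}$ is compatible, against Lemma \ref{near}.

There remains type $C$ with $r=2$. Since $G_2=2\om_l$ is compatible, $G_1\notin U$, so $(l,l-1)$ is an arm. We have $y_{e+\om_l}(e+G_1)>1$, so $G_1$ is compatible. The inequality $y_{e+G_1}(\al_{l-1}^\vee)>-m$ reads $K<2+2a_l+m$. Hence $l=4$ and $S=\{1,4\}$.

\medskip
IV) \emph{Type $C$, with $(l,l-1)$ as the only arm.} There is a tail with $r=l-2$. If $a_l=m$, it is of kind ($\beta$), so $l=4$, $m=2$ and $S=\{1,2,4\}$.

Otherwise $m=2$ and $K=3$. For $r\le2$, the point $y_e$ shows that $T=\emptyset$. If $r=1$, we get $S=\{1,3\}$. If $r\ge2$, then $e+G_2$ has two expressions of cost 4, so $g_2\in T$ and $r\ge3$. Now (\ref{chain}) expresses $4e+2G_3$ at cost $9<14$. Thus $g_3\in T$, against Lemma \ref{one}.

\medskip
V) \emph{Type $F_4$.} The arm $(1,2,3)$ would give $y_e(\om_4)\geq2$. The arm $(1,2)$ gives $y_e(\om_3)=4K/3-a_3\ge2$, so $\om_3\notin U$. Hence $(4,3)$ is an arm, and we apply Lemma \ref{tail} to it. Case ($\beta$) gives $S=\{1,2,4\}$. Case ($\al$) gives $S=\{1,4\}$, and $y_{e+\om_2}(\al_3^\vee)>-a_3$ reads $3a_4>2m+1$, that is, $a_4=2$.

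\medskip
VI) \emph{Type $E_l$.} All arms have length 2. For the tip 4, this follows from $k(\om_4)=k(\nu_2)\le K_2$. A longer arm with tip 5 would give $y_e(\om_4)=6K/5-3m>K_2$. A maximal arm $(8,7,6)$ would give $y_e(\om_5)=5K/4-5m>1$.

\emph{Suppose that $(2,4)$ is an arm.} Lemma \ref{tail} gives $l=6$ and $T=\emptyset$. Let $x=\om_3$ or $x=e+\om_1$, according as the tail $3,1$ is of kind ($\al$) or ($\beta$). At $y_{e+x}$, the values of $\om_5$ and $\om_6$ are at least $-2/3$.

If both tails are of kind ($\beta$), then $y_{e+x}(\om_1)=0$. So $e+\om_1+\om_6$ is not in $U$, and by (A) it is not an atom. Each of its decompositions costs at least 5, and two of them cost 5. This contradicts uniqueness.

So we may assume $x=\om_3$. The same test point excludes from $U$ the vectors $\lambda e+\om_3+\om_b$, for $b=5,6$. By (\ref{chain}), only $\om_3+\om_5$ among them could be a long atom. Its length would be 3, which is impossible since $K_3\ge2K_2$. Hence the atoms $e$, $\om_3$ and either $\om_5$ or $e+\om_6$ lie in one cone. In the first case its vertex has $y(\al_4^\vee)=-1$, so $m=2$. We obtain the last row of the table.

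\emph{Suppose now $\om_4\in U$.} Let $f$ be an end outside the arm, with neighbour $p$ such that $\om_p\in U$. Then $f\notin T$. Otherwise $k(2e+\om_p)\le K_2$, so $2k(e+\om_p)\le5$ and $p\in T$, against Lemma \ref{one}.

If $(1,3)$ is an arm, the chain $(4,2)$ expresses $2(e+\om_5)$ at cost $K_3$. As in III), $5\in T$. Also $\om_2$ is compatible, since a long atom $e+\om_2$ would cost at least $K_4$. For $l\le7$ this contradicts
\[y_{e+\om_2}(e+\om_5)=K+(l-4)\Big(\frac{K+1}{l-2}-m\Big)\ge1.\]
For $l=8$, the chain $(5,4,2)$ expresses $6e+3\om_6$ at cost $K_4$. So $6\in T$, against Lemma \ref{one}.

By the symmetry of $E_6$, it remains to treat $l\geq7$ with $(l,l-1)$ as the only arm. We have $3\notin T$. For $l=7$ this follows from $y_{e+\om_1}(e+\om_3)=4-3m/2\ge1$. For $l=8$ it follows from $g_3=4\in T$ and Lemma \ref{one}. So $\om_3$ is compatible, and
\[y_{e+\om_3}(e+\om_2+\om_3)=K+1+\frac{K+l-5}{l-3}-\frac{m(l-4)}2>1.\]
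By (A), $G_{l-4}=\om_2+\om_3$ is compatible, against Lemma \ref{near}.

\medskip
VII) \emph{Existence.} Suppose first that no atom $e+G_2$ occurs. Then the cone we have found contains every $\om_i$, and its vertex is given by $y(\om_i)=k(\om_i)$. It passes the existence test under the stated conditions.

In the other cases $m=2$, and we use two cones. Let $o$ be the first node of the arm. The cones are spanned by $\om_o$, $G_1$, $s_{g_1}G_1$ and by $s_o\om_o$, respectively $G_2$. In $E_6$ we add the two rays of the other arm. They cover $C^+$, and their vertices take the values $(1,4,1,0)$ and $(1,3,1,1)$ on $(\om_o,e,G_1,G_2)$. Both pass the test. $\square$

\medskip
For $S=\{1,l\}$ in type $A$, the fan $\Sigma$ is that of the toric del Pezzo variety of \cite{VK}.

\section{Spaces without a wonderful compactification}

We regard $A_3$ as $D_3$, and we identify the three intermediate lattices of $D_4$ by triality.

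\begin{thm}\label{lat}
Let $\theta$ be quasi-split and $N\ne P^\vee$. The Fano sets are the following.
\begin{enumerate}
\item For $R=D_l$ and $N=\Z^l$: the set $\{\ep_1\}$ and, if $l=3$, the sets $\{\ep_1,(1,1,1)\}$ and $\{\ep_1,(1,1,-1)\}$.
\item For $R=B_3$ or $D_3$ and $N=Q^\vee$: the set $\{(2,0,0),(1,1,0)\}$.
\item For $R=D_4$, $N=Q^\vee$, $m=2$: the set $\{2\om_1,2\om_3,2\om_4,\om_2,\om_1+\om_3+\om_4\}$.
\item For $R=B_4$, $N=Q^\vee$, $m=2$: the set $U_0=\{2\om_1,\om_2,\om_1+\om_3,\om_4\}$ and the sets $U_0\cup\{2\om_1+\om_2\}$, $U_0\cup\{2\om_1+\om_4\}$.
\end{enumerate}
\end{thm}

{\em Proof.} The primitive multiple $e_j\in N$ of $\om_j$ is an atom. If it is long, its chain is a whole component of the complement of $j$, and $u=\om_{p_1}+t\om_j\in N$ in (\ref{chain}).

\medskip
I) \emph{Type $E$.} In $E_6$ this gives $3\om_1,3\om_6\in U$, so $k(\om_1+\om_6)\le2/3$. In $E_7$ it gives $2\om_2,2\om_7\in U$, and these are congruent modulo $2N$. Both are impossible.

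\medskip
II) \emph{Type $A_l$, $l\ge4$.} Put $n=l+1$ and $u_0=\om_1+\om_l$. We have $e_1=d\om_1$ and $e_l=d\om_l$ with $2\le d\mid n$. They are not both in $U$, since $u_0$ would have an expression of cost $2/d$ using them. Say $e_l$ is long. Then $d\equiv\pm1 \pmod l$ by (\ref{chain}), so $d=n$ and $u_0\in U$.

Put $z=\om_2+\om_{l-1}$. If $n$ is even, (\ref{chain}) shows that $\frac n2\om_2$ and $\frac n2\om_{l-1}$ are not long. Then $k(z)\le4/n<1$, which is impossible.

Let $n=2q+1$. The vectors $v=\om_1+q\om_2$ and $v'=\om_l+q\om_{l-1}$ are indecomposable and not long, so they lie in $U$. Their sum is $u_0+qz$. If $q\ge3$, we get $k(u_0+2z)\le1+2/q<2$. Thus $u_0+2z\in U$, although it is congruent to $u_0$. If $q=2$, the indecomposable vector $3\om_2+\om_4$ has the expression $v+s_1u_0$, of cost $K_2$. So it is not long, and it lies in $U$. So does $\om_1+3\om_3$. Their sum is $u_0+3z$, and we conclude as before.

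\medskip
III) \emph{Type $D_l$, $l\geq4$.} By (\ref{chain}), if one of $e_1,e_{l-1},e_l$ is long, then up to symmetry $N=\Z^l$ and $\ep_1,\dots,\ep_l$ span a cone. Its vertex, $y(\ep_i)=1+(i-1)m$, is positive on every $\om_i$. So $U=\{\ep_1\}$.

Otherwise $e_1,e_{l-1},e_l\in U$. If $N$ has index 2 in $P^\vee$, two of them are congruent modulo $2N$. If $N=Q^\vee$ and $l$ is odd, then $k(\om_{l-1}+\om_l)\le1/2$. So $N=Q^\vee$ and $l$ is even.

\medskip
IV) \emph{Rank 3.} Let $R=D_3$ and $N=\Z^3$. The vectors $(1,1,\pm1)$ are congruent, so we may assume that $(1,1,1)$ is long. Then $\ep_1,\ep_2,\ep_3$ span a cone. If $v=(1,1,-1)$ is also long, then $U=\{\ep_1\}$. Otherwise $v\in U$. The vector $(2,2,-1)$ has value 3 at the vertex of our cone and is not long. So it decomposes, and $\ep_1,\ep_2,v$ span a cone, with vertex $(1,1+m,1+m)$. The two cones cover $C^+$.

Let $N=Q^\vee$. Then $(2,0,0)\in U$, so the congruent vector $(2,2,2)$ is long. Hence $(1,1,0)$, $(1,0,1)$, $(0,1,1)$ span a cone, with vertex $\frac12(1-m,1+m,1+3m)$. The vector $(4,1,1)$ has value 3 there and is not long. So $(2,0,0)$, $(1,1,0)$, $(1,0,1)$ span a cone, with vertex $\frac12(1,1,1+2m)$. These cones cover $C^+$ in type $B_3$. In type $D_3$ we repeat the argument with $-\ep_3$ in place of $\ep_3$.

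\medskip
We are left with $N=Q^\vee$ and $l\ge4$, in type $B$, or in type $D$ with $l$ even. Here $2\ep_1\in U$. For odd $t\ge3$, the vector $2(\ep_1+\dots+\ep_t)$ is congruent to it. So $2\om_t$ is long, for $t\le l$ in type $B$ and $t\le l-2$ in type $D$. By (\ref{chain}), this requires $t=3$, or $t=l-1$ in type $B$. Thus $l=4$ or $6$.

\medskip
V) \emph{Rank 6.} The vector $e=2\om_3$ is the long atom with $u=\om_2$ and chain $(2,1)$. Consider the indecomposable vectors
\[p=(2,2,2,1,1,0),\qquad q=(2,1,1,1,1,0).\]
We have $y_e(p)\ge1$, so $p$ has the normal form $\om_4+s_4\om_4$. The vector $2q$ is $e_1+e_5$ in type $B$ and $e_1+e_5+e_6$ in type $D$. It costs at most 5, so $q\in U$.

Neither $e+p$ nor $x=p+2\ep_1$ is long, because (\ref{chain}) would require $\om_3+\om_4\in N$, respectively $\om_1+\om_4\in N$. Since $y_e(e+p)>1$, the atoms $e$ and $p$ lie in one cone. Then $y_{e+p}(x)=(2+m)+(1-m)=3$, so $x$ is not an atom. Its only decompositions are $p+2\ep_1$ and $q+(\om_2+s_2\om_2)$. Both cost $3+m$, which contradicts uniqueness.

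\medskip
VI) \emph{Type $D_4$.} We have $\om_2\in U$. The vector $v=\om_1+\om_3+\om_4$ costs at most $3/2$, so $v\in U$. The relation $e_1+e_3+e_4=2v$ shows that no two of $e_1,e_3,e_4$ are partners, and Lemma \ref{pairs}(b) applies to them.

Suppose $z=v+\om_2\in U$. Then $v,z,e_1,e_3$ span a cone, whose vertex has value 2 on $e_1+e_3+\om_2$. So this sum is not in $U$. As $v$ is the only partner of $\om_2$, the rays $e_1,e_3,\om_2$ span a cone. Hence $z+s_4z=e_1+e_3+3\om_2$ has $k=5>K_2$, a contradiction.

Thus $v,\om_2$ span a cone with any two of $e_1,e_3,e_4$, and these cones cover $C^+$. Up to triality, their vertices have values $(\frac12,1,\frac12,0)$ on the $\om_i$. The condition $y(\al_4^\vee)>-m$ gives $m=2$.

\medskip
VII) \emph{Type $B_4$.} We have $e_1=2\om_1,\om_2,\om_4\in U$. The long atom $e=2\om_3$ must be $\om_4+s_4\om_4$, of cost $K=2+a_4<K_3$. The indecomposable vector $v=\om_1+\om_3$ costs at most $5/2$, so $v\in U$.

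We have $e+\om_2=v+s_1v$ and $y_e(e+\om_2)=4K/3-m>1$. So this expression is a normal form. The vector $2e+\om_2$ is neither in $U$ nor long. Hence $v,s_1v,\om_4,s_4\om_4$ span a cone. At its vertex $y$, the condition $y(\al_2^\vee)>-m$ reads $2K<3+3m$. So $m=2$, and $y$ has values $(-1,0,2,1)$ on the $\om_i$.

By this test point and (\ref{chain}), the only atoms which can occur in $e+2\om_2+\om_4$ are $\om_2$, $\om_4$, $e$ and $e+\om_2$. Hence $v,s_1v,\om_2,\om_4$ span a cone, with vertex $(-\frac12,1,\frac32,1)$. The part of $C^+$ not yet covered is spanned by the basis $e_1,v,\om_2,\om_4$.

Let $y'$ be the vertex of the other maximal cone containing $v,\om_2,\om_4$. Then $-1<y'(e_1)\le1$. If $y'(e_1)=1$, then $U=U_0$ and $y'=(\frac12,1,\frac12,1)$. Otherwise $y'=(0,1,1,1)$. As $y'+\kappa$ is regular, the new ray is dominant, so it is $e_1+x$ with $x\in\{v,\om_2,\om_4\}$. The point $y'$ shows that $U=U_0\cup\{e_1+x\}$.

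If $x=v$, then $e_1,\om_2,\om_4$ span a cone, since their sum is not a sum of at most two elements of $U$. But $3e_1+\om_2+\om_4=(e_1+v)+s_3(e_1+v)$ has an expression of cost 4, a contradiction. For $x=\om_2$ and $x=\om_4$, the last cone has vertex $(\frac12,0,\frac12,1)$ and $(\frac12,1,\frac12,0)$ respectively.

\medskip
For every set in the statement we have given, up to symmetry, cones covering $C^+$ and their vertices. They pass the existence test of \S\ref{poly}. $\square$

\section{Fano quasi-split symmetric varieties}

By Proposition \ref{dict}, the three cases treated above exhaust the smooth Fano embeddings.

\begin{thm}\label{main}
Let $G/H$ be an indecomposable quasi-split symmetric space of rank at least 3. Its smooth Fano embeddings are exactly those of Theorems \ref{tor}, \ref{col} and \ref{lat}. In particular, there are at most eight of them, and there are none if $\theta$ is split of type $E_6$, $E_7$, $E_8$ or $F_4$.
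\end{thm}

For a simple group, $R$ is its root system and $N$ its cocharacter lattice, subject to the convention of \S\ref{poly}. We count compactifications up to isomorphisms which extend the identity of the group.

\begin{cor}
A simple algebraic group of rank at least 3 has a smooth Fano compactification, equivariant for left and right translations, if and only if it is isomorphic to one of the groups below. The table gives the number of such compactifications.
\begin{center}
\begin{tabular}{|l|c||l|c|}\hline
$PGL_n$, $n$ even & 4 & $PSO_{2l}$, $l\ge4$ & 4\\
$PGL_n$, $n\ge7$ odd & 5 & $SO_{2l}$, $l\ge4$ & 1\\
$PGL_5$ & 8 & $SO_6$ & 3\\
$SO_{2l+1}$ & 2 & $SL_4$, $Spin_7$, $Spin_8$ & 1\\
$Sp_{2l}$, $l\ne4$ & 3 & $Spin_9$ & 3\\
$Sp_8$ & 5 & adjoint $E_6$ & 7\\
$PSp_{2l}$, $l\ne4$ & 2 & adjoint $E_7$ & 4\\
$PSp_8$ & 4 & $E_8$, $F_4$ & 4\\\hline
\end{tabular}
\end{center}
\end{cor}

\end{document}
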